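\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\tin}{\times^{\mathrm{in}}}
\newcommand{\tout}{\times^{\mathrm{out}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Proposition}[section]

\title{Crossing Symmetry and Pair Annihilation for Relativistic Anyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Massive Anyons in $d=2+1$ are created by fields localized in spacelike cones, to which the classical proof of crossing symmetry does not apply. We prove crossing for their two-particle amplitudes, for Abelian and non-Abelian statistics and arbitrary masses. At fixed negative momentum transfer the amplitude continues analytically, through a neighborhood of infinity in the upper half of the energy plane, to the crossed amplitude. The crossing matrix is the rotation of morphisms in the category of charges. This gives the \emph{modified} crossing rule conjectured for Chern-Simons matter theories. \\
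As a consequence, two species $a,b$ with non-trivial mutual statistics must be able to convert into each other: the process $a+\bar a\to b+\bar b$ takes place in every open set of allowed momenta.
\end{abstract}

\tableofcontents

\section{Introduction}
In \cite{Plaschke} Plaschke used the multiplicative deformations of \cite{Lechner12} to construct covariant fields with anyonic commutation relations. These fields are localized in wedges, and their S-matrix preserves momenta and particle species. The Anyons of a local theory in three dimensions are localized more sharply, namely in spacelike cones \cite{BF}, and no model of this kind has been constructed. It is known that it cannot have free fields \cite{Mund98} and that it must have elastic scattering \cite{BM}. One would like to know which further rules its S-matrix obeys.

The first rule in question is crossing symmetry. For compactly localized fields it was proved by Bros, Epstein and Glaser \cite{BEG}. For charges in spacelike cones Bros and Epstein \cite{BE} found weaker analyticity properties, on which \cite{BM} is based, but we know of no proof of crossing in this case. In wedge-local models crossing is an input: it is the condition which makes the fields for opposite wedges commute \cite{Lechner03,Plaschke}. Schroer has argued that conversely it should follow from wedge localization \cite{Schroer}. The direct form of this argument uses temperate polarization-free generators \cite{BBS}, and these do not exist for Anyons \cite{BM}.

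Moreover, the usual crossing rule is not expected to hold. Jain et al.\ \cite{Jain} observed that the large $N$ amplitudes of Chern-Simons matter theories require an extra factor $\sin(\pi\lambda)/\pi\lambda$, where $\lambda$ is the 't~Hooft coupling. Mehta, Minwalla, Patel, Prakash and Sharma \cite{Mehta} conjectured a general rule for these theories in terms of Wilson line tangles. A related rule for kinks is proposed in \cite{CCK}.

In this work we prove crossing for Anyons, including non-Abelian ones, in the general framework of algebraic quantum field theory (Proposition \ref{prop:crossing}), and we obtain the conjectured coefficients. As in \cite{BEG} the continuation takes place at large complex energy. The momentum transfer is smeared with an arbitrary test function supported at negative values. We then show that non-trivial mutual statistics forces both elastic scattering and pair annihilation (Proposition \ref{prop:annihilation}). This strengthens the theorem of Bros and Mund, and it excludes species-preserving S-matrices for such particles. Our results concern every theory satisfying the axioms; we do not construct one.

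The proof replaces polarization-free generators by bounded wedge operators which create a prescribed one-particle vector up to an exponentially small error. Their norms grow exponentially, but at a rate which we can choose small. The commutativity of opposite wedges then yields a crossing identity with an exponentially small error, and this amounts to analyticity. The passage from exponential decay to analyticity is in the spirit of Bros and Iagolnitzer \cite{BI}.

We use the coordinates $x^\pm=(x^0\pm x^1)/2$ and $p^\pm=p^0\pm p^1$, so that $p\cdot x=p^-x^++p^+x^--p_\perp x_\perp$. The standard wedge is $W_0=\{x^+>0>x^-\}$. A mass shell is parametrized by $\kappa=k^-$ and $k_\perp$, with
\[
k^+=\mu^2/\kappa,\qquad \mu^2=m^2+k_\perp^2,
\]
and carries the measure $d\kappa\,dk_\perp/\kappa$. We say that $k$ is \emph{faster} than $q$ if $k^+/k^->q^+/q^-$. The $x^1$-boosts and the null rotations which preserve $k^-$ generate a group acting simply transitively on the mass shell. For any spin we choose the wave functions so that this group acts without Wigner phases. Constants $C,\gamma>0$ may change from line to line and never depend on the large parameter $n$. Estimates containing $C_N$ hold for every $N$.

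\section{Wedge-Local Creation of Scattering States}
\subsection{Charged Fields and Scattering States}\label{sec:setting}
Our setting is that of \cite{BF,FRS,FGR,Mund10}. We are given a Poincar\'e covariant net of local observables on $\mathbb R^3$ with a unique vacuum $\Omega$, a mass gap, and Haag duality for spacelike cones and wedges. Its covariant positive energy representations which are localizable in spacelike cones and have finite statistics form a braided $C^*$-tensor category. Each object $a$ has a Hilbert space $\mH_a$ with a representation $U$ of the covering of the Poincar\'e group, and morphisms act as operators commuting with $U$.

We write $\varepsilon_{a,b}$ for the braiding, $|a|$ for the statistical dimension and $\Tr$ for the trace with $\Tr 1_a=|a|$. The standard solutions of the conjugate equations are $r_a:1\to\bar a\otimes a$ and $r_{\bar a}:1\to a\otimes\bar a$. A \emph{particle} is an irreducible $a$ whose mass spectrum has an isolated lowest eigenvalue $m_a>0$, with an irreducible representation on the eigenspace $E\mH_a$. Then $\bar a$ has the same mass, and we assume that it is a particle too.

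A field of charge $a$ is a bounded family of operators $\mH_b\to\mH_{b\otimes a}$, localized along a path of cones or wedges. Fix a path for $W_0$, and take its rotation by $\pi$ for $W_0'$. Fields $F,G$ of charges $a,c$ localized in $W_0'$ and $W_0$ satisfy $FG=(1\otimes\varepsilon_{a,c})GF$, which fixes our convention for the braiding. We call $G$ a \emph{right field} and the family $L_b=\varepsilon_{a,b}^*F_b$ a \emph{left field}. By the hexagon identity left and right fields commute.\footnote{Such left and right operators are familiar from conformal nets, see \cite{Gui}.} Let $\mR_a(x^+,x^-)$ and $\mL_a(x^+,x^-)$ be the weakly closed spaces of right and left fields for $W_0+x$ and $W_0'+x$. We use the following properties.

\begin{enumerate}[({F}1)]
\item These spaces are isotonous and covariant under translations and $x^1$-boosts, acting by $\alpha_g=\operatorname{Ad}U(g)$. Right fields map $\mH_b\to\mH_{b\otimes a}$ and left fields map $\mH_b\to\mH_{a\otimes b}$. For morphisms $T$ one has $RT=(T\otimes1)R$ and $LT=(1\otimes T)L$. Right and left fields for spacelike separated wedges satisfy $RL=LR$.
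\item The fields $R^\dagger_b=(R_{b\otimes\bar a})^*(1_b\otimes r_a)$ and $L^\dagger_b=(L_{\bar a\otimes b})^*(r_{\bar a}\otimes1_b)$ have charge $\bar a$ and the same localization as $R$ and $L$. Moreover $R^{\dagger\dagger}=R$ and $L^{\dagger\dagger}=L$.
\item (Reeh-Schlieder property for cones.) For some neighborhood $\mathcal N$ of the unit in the Poincar\'e group, the fields $R$ with $\alpha_g(R)\in\mR_a(0,0)$ for all $g\in\mathcal N$ create a dense subspace of $\mH_a$ from $\Omega$. The same holds for left fields.
\item (One-particle Bisognano-Wichmann property.) For each particle there is an anti-unitary $\Theta:E\mH_a\to E\mH_{\bar a}$ with $\Theta U(g)=U(jgj)\Theta$, $j=\operatorname{diag}(-1,-1,1)$, such that
\[
ER^\dagger\Omega=\Theta e^{-\pi K}ER\Omega,\qquad EL^\dagger\Omega=\Theta e^{\pi K}EL\Omega
\]
for $R\in\mR_a(0,0)$ and $L\in\mL_a(0,0)$. Here $K$ generates the $x^1$-boosts.
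\end{enumerate}
Properties (F1)--(F3) belong to the standard field bundle formalism. We count (F4) among our assumptions. For purely massive theories its first relation is the single-particle theorem of \cite{Mund10}, and the second is its adjoint, by Lemma \ref{lem:algebraic} with $b=d=1$. We fix the phase of the anti-particle wave functions by $(\Theta\psi)(\kappa,k_\perp)=\overline{\psi(\kappa,-k_\perp)}$.

For $V\in\Hom(a\otimes b,d\otimes c)$ define the rotated morphism
\begin{equation}\label{eq:rotation}
V^\times=(1_{\bar a\otimes d}\otimes r_{\bar c}^*)(1_{\bar a}\otimes V\otimes1_{\bar c})(r_a\otimes1_{b\otimes\bar c})\in\Hom(b\otimes\bar c,\bar a\otimes d).
\end{equation}
The map $V\mapsto V^\times$ is bijective and preserves the inner product $\Tr(V^*V')$.

\begin{lemma}\label{lem:algebraic}
Let $R$ and $L$ be spacelike separated right and left fields of charges $\bar c$ and $a$. Then for $\xi\in\mH_b$ and $\eta\in\mH_d$,
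\begin{equation}\label{eq:algebraic}
\langle R^\dagger\eta,VL\xi\rangle=\langle L^\dagger\eta,V^\times R\xi\rangle .
\end{equation}
\end{lemma}
\begin{proof}
By (F1) and (F2) the two sides are
\[
\langle\eta,(1_d\otimes r_{\bar c}^*)(V\otimes1_{\bar c})RL\xi\rangle,\qquad
\langle\eta,(r_{\bar a}^*\otimes1_d)(1_a\otimes V^\times)LR\xi\rangle .
\]
The morphisms agree by the conjugate equations, and $RL=LR$.
\end{proof}

We will also use repeatedly that commuting fields $R,L$ satisfy
\begin{equation}\label{eq:exchange}
\|R\eta-L\psi\|\le\|R\|\,\|L\Omega-\eta\|+\|L\|\,\|R\Omega-\psi\| .
\end{equation}
From Haag-Ruelle theory we need the following facts, see \cite{FGR} and \cite[Sec.~2]{BM}. Let $\psi\in E\mH_a$ and $\eta\in E\mH_b$ be smooth and compactly supported, with $\psi$ faster than $\eta$.
\begin{enumerate}[({S}1)]
\item There are scattering states $\psi\tin\eta\in\mH_{a\otimes b}$ and $\eta\tout\psi\in\mH_{b\otimes a}$, obtained from a left field for the first factor and a right field for the second.
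\item For $T\in\Hom(b\otimes a,b\otimes a)$,
\[
\langle\eta'\tout\psi',T\,\eta\tout\psi\rangle=\frac{\Tr T}{|a||b|}\,\langle\eta',\eta\rangle\langle\psi',\psi\rangle,
\]
and likewise for incoming states. In particular both products extend to $L^2$ wave functions with ordered velocities.
\item Scattering states can be built from any two paths of cones which become spacelike separated when moved with the particles. They are Poincar\'e covariant and do not change under continuous deformations of such admissible paths. Different choices are related by unitary morphisms. Turning both paths by $2\pi$ multiplies the state by the monodromy or its inverse.
\end{enumerate}
Suppose that $L_t$ is a polynomially bounded family of left fields with $L_t\Omega-\eta=O(t^{-N})$ for all $N$, and that the apex of its wedge moves to the future along a timelike ray slower than $\psi$. Then
\begin{equation}\label{eq:limit}
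L_t\psi\to\eta\tout\psi .
\end{equation}
This follows by applying \eqref{eq:exchange} to $L_t$ and the usual Haag-Ruelle operator for $\psi$, and then to the two usual Haag-Ruelle operators.

\subsection{Approximate One-Particle Generators}
If $F(p)=\int\check F(x)e^{ip\cdot x}dx$ with $\check F\in L^1$, we put $X(F)=\int\check F(x)\alpha_x(X)dx$. Then
\[
X(F)\Omega=F(P)X\Omega,\qquad X(F)^\dagger\Omega=\overline{F(-P)}X^\dagger\Omega .
\]
We formulate the constructions for right fields; those for left fields are the mirror images. The first step gives fields whose one-particle wave function is almost constant.

\begin{lemma}\label{lem:seed}
Let $a$ be a particle. Every transverse momentum lies in an open interval $I$ with the following property. For $\ell\ge1$ there is $X_\ell\in\mR_a(0,0)$ with $\|X_\ell\|\le C\ell$, such that $EX_\ell\Omega$ and $EX_\ell^\dagger\Omega$ have wave functions $1+O(e^{|\log\kappa|-\ell})$ for $k_\perp\in I$ and $k_\perp\in-I$ respectively.
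\end{lemma}
\begin{proof}
Smear a field as in (F3) with a test function supported in $\mathcal N$, and call the result $R$. Then $ER\Omega$ and $ER^\dagger\Omega$ are smooth vectors. Their wave functions $g,g^\dagger$ are therefore smooth and decrease, with all derivatives, faster than any power of the energy. Put
\[
\beta(k_\perp)=\int g\,\frac{d\kappa}{\kappa},\qquad \beta^\dagger(k_\perp)=\int g^\dagger\,\frac{d\kappa}{\kappa}.
\]
For a suitable test function, the value of $\beta$ at the given point is a non-zero bounded functional of the unsmeared vector. By (F3) we may thus assume $\beta\ne0$ near the closure of an interval $I$ around this point.

The boosts act as translations of $\log\kappa$. Fourier transforming (F4) in this variable gives an identity between continuous functions, which at frequency zero reads $\beta^\dagger(k_\perp)=\overline{\beta(-k_\perp)}$. Now integrate the boosted fields over rapidities in $[-\ell,\ell]$. Then apply a multiplier in $C_c^\infty(\mathbb R)$, depending only on $p_\perp$, which equals $1/\beta$ on $I$. Both operations preserve the wedge, and the decrease of $g$ and $g^\dagger$ gives the error term.
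\end{proof}

To localize the operators $X_\ell(F)$ we need an estimate for oscillatory integrals.

\begin{lemma}\label{lem:tails}
Let $A$ be a smooth function whose support is an interval or a half-line and whose derivatives of all orders $\ge0$ are $O((1+|p|)^{-2})$. Let $\delta>0$ and $M\ge\delta n$. Assume the following.
\begin{enumerate}[i)]
\item The functions $h\ge0$ and $\Psi$ are real on $\supp A$. They are holomorphic in a uniform complex neighborhood of it, where $h'$ and $\Psi'/M$ are bounded.
\item On $\supp A$ one has $|\Psi'|\ge\delta M$.
\item There is a smooth $\theta:\mathbb R\to[0,1]$ with bounded derivative such that $h\ge\delta$ on $\supp A\cap\{\theta<1\}$. The function $A$ extends holomorphically, with the same decay, to a uniform neighborhood of $\supp\theta$.
\end{enumerate}
Then $\big|\int Ae^{-nh+i\Psi}dp\big|\le C_Ne^{-\gamma n}M^{-N}$.
\end{lemma}
\begin{proof}
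Deform the contour to $p+i\epsilon\theta(p)\operatorname{sgn}\Psi'$. Since $h$ and $\Psi$ are real on the real axis, the real part of the exponent becomes at most
\[
-nh(p)-\epsilon\theta\delta M+C\epsilon^2\theta^2M .
\]
For a small fixed $\epsilon$ this is at most $-\gamma n$ everywhere, so the integral is $O(e^{-\gamma n})$. Repeated integration by parts with $e^{i\Psi}$ shows that it is also bounded by $C_N(n/M)^N$. The geometric mean of the two bounds gives the claim.
\end{proof}

In the applications the integrand also depends on $p_\perp$, with compact support. Two derivatives in $p_\perp$ cost only a factor $O(M^2)$. Hence the same bound holds for the $L^1(dx_\perp)$ norm of the Fourier transform in $p_\perp$.

We will use two kinds of wave functions. A \emph{narrow packet} at a momentum $k_0$ is
\[
\eta_n(k)=\chi(k_\perp)A(\kappa)e^{-nh(\kappa)} .
\]
Here $\chi$ and $A$ are smooth and supported close to $k_{0\perp}$ and $k_0^-$, and $A$ is analytic near $k_0^-$. The function $h\ge0$ is real analytic and vanishes only at $k_0^-$. Such a packet can be created anywhere along its classical trajectory.

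\begin{lemma}\label{lem:narrow}
Let $\delta>0$ and let the supports of $\chi$ and $A$ be small enough. For $\sigma\in\mathbb R$ put $\ell=n+|\sigma|$. There is a field $Z\in\mR_a(\sigma k_0^+-\delta\ell,\sigma k_0^-+\delta\ell)$ with
\[
\|Z\|\le C\ell^C,\qquad \|Z\Omega-\eta_n\|+\|Z^\dagger\Omega\|\le C_Ne^{-\gamma n}\ell^{-N}.
\]
The same holds with $\mL_a(\sigma k_0^++\delta\ell,\sigma k_0^--\delta\ell)$.
\end{lemma}
\begin{proof}
Put $z=p^+-\mu^2/p^-$ and
\[
F(p)=\chi(p_\perp)A(p^-)e^{-nh(p^-)}\,\chi_0(z)e^{-nz^2+i\sigma k_0^-z}.
\]
The cutoff $\chi_0$ equals $1$ near $0$ and is so narrow that $\supp F$ meets the spectrum only in the mass shell. Then $X_\ell(F)\Omega=\eta_n+O(e^{-\ell})$ and $X_\ell(F)^\dagger\Omega=0$. At fixed $p_\perp$ the inverse Fourier transform of $F$ is proportional to
\[
\int\chi_0(z)e^{-nz^2+iz(\sigma k_0^--x^-)}dz\ \cdot\int A(q)e^{-nh(q)-iqx^+-i\mu^2x^-/q}dq .
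\]
Fix $\delta'\ll\delta$. Lemma \ref{lem:tails} applies to the first factor unless $|x^--\sigma k_0^-|\le\delta'\ell$. For small supports it applies to the second unless $|x^+-x^-k_0^+/k_0^-|\le\delta'(n+|x^-|)$. Hence $\|\check F\|_1\le C\ell^C$, and the part of $\check F$ outside $\{|x^\pm-\sigma k_0^\pm|\le\delta\ell\}$ has $L^1$ norm at most $C_Ne^{-\gamma n}\ell^{-N}$. Removing this part from $X_\ell(F)$ gives $Z$.
\end{proof}

The constants are locally uniform if $h(\kappa)=(\kappa-\kappa_1)^2$ and $\kappa_1$ varies near $k_0^-$. All our estimates are unchanged by translations along the edge of the wedge, and hence by convex combinations of them.

The second kind of wave function reaches to infinite rapidity. Let $\vartheta$ be a smooth function with $\vartheta=0$ below $k_*$ and $\vartheta=1$ above $2k_*$. The \emph{fast packets} are
\[
\psi_n^\pm(k)=\chi(k_\perp)\,\vartheta(k^+)\,\kappa^8(1\mp i\kappa)^{-n},\qquad n>20,
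\]
where $\chi\in C_c^\infty(I)$ is real. We write $\tilde\psi_n^\pm$ for the anti-particle wave functions with $\chi(-k_\perp)$ in place of $\chi(k_\perp)$.

\begin{lemma}\label{lem:fast}
Fix $\lambda>0$ and let $k_*$ be large enough. There are $B,\gamma>0$ such that the following holds for all $\rho\ge1$.
\begin{enumerate}[i)]
\item There is $G\in\mR_a(n/2,0)$ with $\|G\|\le Ce^{B\rho}$ and
\[
\|G\Omega-\psi_n^+\|+\|G^\dagger\Omega-\tilde\psi_n^+\|\le C(e^{-\gamma\rho}+e^{-\gamma n}).
\]
\item For $t\ge n/2\lambda$ there is $R_t\in\mR_a(2\lambda t,t)$ with $\|R_t\|\le Ct^Ce^{B\rho}$ and
\[
\|R_t\Omega-\psi_n^+\|\le Ct^Ce^{-\gamma\rho}+C_Ne^{-\gamma n}t^{-N}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $s=6,8$ consider the multiplier
\begin{equation}\label{eq:filter}
H_\rho(p)=\chi(p_\perp)\Big(\frac{p^+p^-}{\mu^2}\Big)^2\Big(\frac{p^-+i\mu^2}{1+ip^+}\Big)^s(1-ip^-)^{-20}\,e^{-\rho(\sqrt{p^+p^-}-\mu)} .
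\end{equation}
In the tube $\operatorname{Im}p^->0>\operatorname{Im}p^+$ the product $p^+p^-$ avoids the negative axis. So $H_\rho$ is holomorphic there and bounded by $Ce^{C\rho}(1+|p^+|)^{-2}(1+|p^-|)^{-2}$. By the Paley-Wiener theorem $\check H_\rho$ is supported in $\overline{W_0}$. On $\mathbb R^3$ the derivatives of $H_\rho$ up to second order have $L^2$ norm at most $Ce^{C\rho}$, so $\|\check H_\rho\|_1\le Ce^{C\rho}$.

On both mass shells $p^+p^-=\mu^2$ we have $H_\rho=\chi(p_\perp)(p^-)^s(1-ip^-)^{-20}$. If $p$ or $-p$ lies in the remaining spectrum of $a$ or $\bar a$, then $|H_\rho(p)|\le Ce^{-\gamma\rho}$, because the mass is isolated. Therefore $Y^{(s)}=X_\rho(H_\rho)\in\mR_a(0,0)$ has norm at most $Ce^{B\rho}$, and
\[
Y^{(s)}\Omega=\chi(k_\perp)\kappa^s(1-i\kappa)^{-20}+O(e^{-\gamma\rho}).
\]
The same formula holds for $Y^{(s)\dagger}\Omega$ with $\chi(-k_\perp)$.

i) The multiplier $(1-ip^-)^{20-n}$ is the Fourier transform of the Gamma distribution of shape $n-20$ in $x^+$. This distribution gives weight $O(e^{-\gamma n})$ to $x^+<n/2$. Let $G$ be the average of the translates of $Y^{(8)}$ over the remaining part. The cutoff $\vartheta$ changes the wave functions only by $O(e^{-\gamma n})$, which proves i).

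ii) Put $\sigma=2\lambda t$ and apply to $Y^{(6)}$ the multiplier $e^{i\sigma p^-}\Phi(p^+,p_\perp)$, where
\[
\Phi=\chi_1(p_\perp)\,\vartheta(p^+)\,(\mu^2/p^+)^2\,(1-i\mu^2/p^+)^{20-n}\,e^{-i\sigma\mu^2/p^+}
\]
and the cutoff $\chi_1$ equals $1$ on $\supp\chi$. On the mass shell this turns $\chi\kappa^6(1-i\kappa)^{-20}$ into $\psi_n^+$. The Fourier integral of $\Phi$ over $p=p^+$ has the form of Lemma \ref{lem:tails}, with $n-20$ in place of $n$ and
\[
h=\tfrac12\log(1+\mu^4/p^2),\qquad \Psi=-x^-p-\sigma\mu^2/p+(n-20)\arctan(\mu^2/p).
\]
For $|x^-|\ge t$ and large $k_*$ we have $|\Psi'|\ge|x^-|/2$. We take for $\theta$ a step function smoothed just above $2k_*$. Hence $\|\check\Phi\|_1\le Ct^C$, and the part with $|x^-|\ge t$ has norm at most $C_Ne^{-\gamma n}t^{-N}$. Removing it gives $R_t$. The error estimate follows because $\|Y^{(6)}\Omega\|$ is bounded uniformly in $\rho$.
\end{proof}

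\subsection{Scattering States at Finite Time}
We can now show that these fields create scattering states with exponential accuracy.

\begin{theorem}\label{prop:finite}
Let $\eta_n$ be a narrow packet with sufficiently small support.
\begin{enumerate}[i)]
\item Let $k_*$ be large, and let $G$ be the field of Lemma \ref{lem:fast} with $\rho=\epsilon n$ for a small fixed $\epsilon>0$. Then
\[
G\eta_n=\eta_n\tout\psi_n^++O(e^{-\gamma n}),\qquad G^\dagger\eta_n=\eta_n\tout\tilde\psi_n^++O(e^{-\gamma n}).
\]
The mirror image $G'\in\mL_a(-n/2,0)$ of $G$ satisfies
\[
G'\eta_n=\psi_n^-\tin\eta_n+O(e^{-\gamma n}),\qquad G'^\dagger\eta_n=\tilde\psi_n^-\tin\eta_n+O(e^{-\gamma n}).
\]
\item Let $\psi_n$ be a faster narrow packet, and translate the two packets by fixed vectors times $n$. Suppose that at time $nt_0$ the trajectory of $\psi_n$ lies strictly to the right of that of $\eta_n$. Let $Z$ be the right field of Lemma \ref{lem:narrow} for $\psi_n$ at this time, with $\delta$ small. Then $Z\eta_n=\eta_n\tout\psi_n+O(e^{-\gamma n})$. The mirror statement holds for incoming states.
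\end{enumerate}
\end{theorem}
\begin{proof}
i) Apply Lemma \ref{lem:narrow} with $\sigma=2t/k_0^-$ and small $\delta$. For $\lambda>1+2k_0^+/k_0^-$ and all $t\ge t_1=n/2\lambda$ it gives left fields $L_t\in\mL(\lambda t,t)$ with
\[
\|L_t\|\le Ct^C,\qquad\|L_t\Omega-\eta_n\|\le C_Ne^{-\gamma_1n}t^{-N}.
\]
Take $R_t$ from Lemma \ref{lem:fast} with $\rho=\epsilon n+N_1\log t$. In the sequence
\[
G,\ L_{t_1},\ R_{t_1},\ L_{2t_1},\ R_{2t_1},\ L_{4t_1},\ \dots
\]
neighboring fields are spacelike separated. We apply \eqref{eq:exchange} to each pair of neighbors. At time $t$ the error is at most
\[
C_N\,t^C\big(e^{B\epsilon n}t^{BN_1}e^{-\gamma_1n}t^{-N}+e^{-\gamma\epsilon n}t^{-\gamma N_1}+e^{-\gamma n}t^{-N}\big).
\]
Choose $\epsilon<\gamma_1/2B$, then $N_1$ large, and then $N$ large. The error becomes $O(e^{-\gamma n}/t)$. The first pair contributes $O(e^{-\gamma n})$ in the same way. Summing over $t=2^lt_1$ gives $G\eta_n=\lim_tL_t\psi_n^++O(e^{-\gamma n})$.

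The limit is $\eta_n\tout\psi_n^+$ by \eqref{eq:limit}. The unbounded energy of $\psi_n^+$ causes no difficulty. Up to a rapidly decreasing error $L_t$ has momentum transfer in a fixed compact set, so after projecting onto bounded energy we may replace $\psi_n^+$ by a compactly supported function. The proof for $G^\dagger$ is the same. The reflection $x^\pm\to-x^\pm$, with conjugated multipliers, gives the statements for $G'$.

ii) Use Lemma \ref{lem:narrow} for both packets at the times $n(t_0+(1+\epsilon)^l-1)$, $l\ge0$. For small $\epsilon$ and $\delta$, neighbors in the resulting alternating sequence are again spacelike separated. All norms are now polynomially bounded, and the same summation applies.
\end{proof}

\section{Crossing on Three-Dimensional Minkowski Space}
\subsection{The Amplitude at Fixed Momentum Transfer}
Consider particles $a,b,c,d$ with momenta $k,q,k',q'$, where $k$ is faster than $q$ and $k'$ is faster than $q'$. For $V\in\Hom(a\otimes b,d\otimes c)$ the process $a+b\to c+d$ is described by the form
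\begin{equation}\label{eq:form}
\sigma_V=\langle\eta'\tout\psi',\,V\,\psi\tin\eta\rangle .
\end{equation}
It is bounded by (S2), so it has a distributional kernel, and we write $\sigma_V(F)$ for its value on a test function $F$ of the four momenta. By translation invariance the kernel is
\[
i\,\delta(k^++q^+-k'^+-q'^+)\,\delta(k^-+q^--k'^--q'^-)\,\delta(k_\perp+q_\perp-k'_\perp-q'_\perp)\;T_V .
\]
Away from the forward direction $T_V$ is the scattering amplitude. By (S3) it is locally Lorentz invariant up to Wigner phases.

We use this invariance to put the momentum transfer along the edge of the wedge. A \emph{Breit configuration} is one with $k^\pm=k'^\pm$ and $q^\pm=q'^\pm$. Up to boosts it is labelled by
\[
\nu=k^-/q^-,\qquad\Delta=k_\perp-k'_\perp\ne0 .
\]
Indeed $k_\perp+k'_\perp=(m_c^2-m_a^2)/\Delta$ and $q_\perp+q'_\perp=(m_b^2-m_d^2)/\Delta$. Put $\mu_1^2=m_a^2+k_\perp^2$ and $\mu_2^2=m_b^2+q_\perp^2$. The Mandelstam variables are
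\begin{equation}\label{eq:mandelstam}
\mathsf t=-\Delta^2,\qquad \mathsf s=\mu_1^2/\nu+\mu_2^2\nu+\mu_1^2+\mu_2^2-(k_\perp+q_\perp)^2 .
\end{equation}
The sign of $\Delta$ is the sign of the scattering angle. The Breit configurations with $q^-=1$ are transversal to the Lorentz orbits, so $T_V$ restricts to a distribution $T_V(\nu,\Delta)$ on them. We put
\begin{equation}\label{eq:S}
S_V(\nu,\Delta)=\frac{i\nu\,T_V(\nu,\Delta)}{\mu_1^2-\mu_2^2\nu^2}.
\end{equation}

The next lemma recovers $S_V$ using cutoffs in the transverse momenta only. Let
\[
\alpha=m_a^2+k_\perp^2-m_c^2-k_\perp'^2,\qquad \beta=m_b^2+q_\perp^2-m_d^2-q_\perp'^2,
\]
and let $\delta_\epsilon$ be a standard mollifier. Denote by $\|f\|_N$ the supremum of $\nu^{-1}|Df|$ over all products $D$ of at most $N$ derivatives $\nu\partial_\nu$, $\partial_\Delta$. For functions of the four momenta define $\|F\|_N$ in the same way, with the weight $1/k^-$ and logarithmic derivatives in $k^-$ and $k'^-$.

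\begin{lemma}\label{lem:breit}
Restrict $\Delta$ to a compact subset of $\mathbb R\setminus\{0\}$, $q^-,q'^-$ to a compact subset of $(0,\infty)$, and $k^-,k'^-,\nu$ to sufficiently small values. Then there is an $N$ such that, for test functions with such supports,
\begin{equation}\label{eq:order}
\Big|\int S_V\,f\,\frac{d\nu}{\nu}\,d\Delta\Big|\le C\|f\|_N
\end{equation}
and
\begin{equation}\label{eq:restrict}
\sigma_V\big(4\Delta^2\delta_\epsilon(\alpha)\delta_\epsilon(\beta)F\big)
=\int S_V(\nu,\Delta)\Big(\int F_{\mathrm B}(\nu q,q,\Delta)\frac{dq}{q}\Big)\frac{d\nu}{\nu}\,d\Delta+O(\epsilon\|F\|_{N+1}).
\end{equation}
Here $F_{\mathrm B}(k^-,q^-,\Delta)$ is the restriction of $F$ to Breit configurations. The supports may extend to $\nu=0$.
\end{lemma}
\begin{proof}
We use $(\kappa,q,\Delta,\alpha,\beta)$, with $\kappa=k^-$ and $q=q^-$, as coordinates on the manifold of conserved momenta near $\alpha=\beta=0$. The last three fix all transverse momenta. Write $k'^-=\varrho\kappa$. The conservation laws read
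\[
q'^-=q+\kappa(1-\varrho),\qquad \mu_c^2/\varrho=\mu_a^2+\kappa\,(\mu_b^2/q-\mu_d^2/q'^-).
\]
By the implicit function theorem $\varrho$ is smooth up to and including $\kappa=0$, and $\varrho=1$ for $\alpha=\beta=0$. It is the only solution with ordered velocities. The measure induced by the three delta functions is
\[
\frac{\kappa}{q}\;w\;\frac{d\kappa}{\kappa}\frac{dq}{q}\,d\Delta\,d\alpha\,d\beta .
\]
Here $w$ is positive and smooth up to $\kappa=0$, and $w^{-1}=4\Delta^2(\mu_1^2-\mu_2^2\nu^2)$ for $\alpha=\beta=0$.

The transfer $D=k-k'$ has components $D^-=\kappa(1-\varrho)$ and $D^+=q'^+-q^+$. We remove $D^-$ by the null rotation
\[
p_\perp\mapsto p_\perp+up^+,\qquad p^-\mapsto p^-+2up_\perp+u^2p^+ ,
\]
where $u$ is the small root of $D^-+2u\Delta+u^2D^+=0$. Then $u/\kappa$ is smooth up to $\kappa=0$ and vanishes for $\alpha=\beta=0$. The Wigner angle of this transformation is $\pm2\arctan\big(um/(p^-+up_\perp)\big)$, so it has the same two properties for all four momenta. We remove $D^+$ by a null rotation preserving $p^-$, which causes no phase. Consequently
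\[
T_V=e^{i\omega}\,T_V(\tilde\nu,\tilde\Delta),
\]
where $\omega$, $\tilde\nu q/\kappa$ and $\tilde\Delta$ are smooth up to $\kappa=0$ and equal $0$, $1$ and $\Delta$ for $\alpha=\beta=0$. In the variable $\log\kappa$ all these functions have bounded derivatives.

Let $F$ be supported in a box of unit size in $\log k^-$ and $\log k'^-$. Expanding it in a Fourier series and using the boundedness of \eqref{eq:form}, we bound $\sigma_V(F)$ by finitely many derivatives of $F$, uniformly in the position of the box. For $f$ supported in a unit interval of $\log\nu$, choose $F$ to be $f(\tilde\nu,\tilde\Delta)$ times a bump function in $(q,\alpha,\beta)$, divided by the phase and the Jacobians. Summing over such intervals with the weight $\nu$ gives \eqref{eq:order}.

Finally, the left side of \eqref{eq:restrict} is the average over $\alpha,\beta$ of $S_V$ applied to a function $f_{\alpha\beta}$. This function arises from $F$ by the above change of variables and integration over $q$. The smoothness just established gives $\|f_{\alpha\beta}-f_{00}\|_N\le C(|\alpha|+|\beta|)\|F\|_{N+1}$, and $f_{00}$ is the inner integral in \eqref{eq:restrict}.
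\end{proof}

\subsection{The Crossing Relation}
The crossed process is $\bar a+d\to\bar c+b$. We denote its amplitudes by $T'$ and $S'$, and evaluate them on the morphism $V'=(V^\times)^*\in\Hom(\bar a\otimes d,b\otimes\bar c)$. Its Breit configuration $(\nu',-\Delta)$ has the transverse momenta $-k_\perp,q'_\perp$ (incoming) and $-k'_\perp,q_\perp$ (outgoing), and the same $\mu_1,\mu_2$. Its squared energy $\mathsf u$ satisfies
\[
\mathsf s+\mathsf t+\mathsf u=m_a^2+m_b^2+m_c^2+m_d^2
\]
when $\mathsf s$ is given by \eqref{eq:mandelstam} at $\nu=-\nu'$. Small $\nu$ in the lower half-plane corresponds to large $\mathsf s$ in the upper half-plane. With these preparations we can state the main result.

\begin{theorem}\label{prop:crossing}
Let $a,b,c,d$ be particles, $V\in\Hom(a\otimes b,d\otimes c)$, and let $J\subset\mathbb R\setminus\{0\}$ be compact. There is $\nu_0>0$ with the following property. For every test function $\varphi$ supported in $J$ there is a function $T_\varphi$, holomorphic in
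\[
\{\nu:\ |\nu|<\nu_0,\ \operatorname{Im}\nu<0\}
\]
and bounded by a power of $1/|\operatorname{Im}\nu|$, whose distributional boundary values are
\begin{equation}\label{eq:crossing}
T_\varphi(\nu-i0)=
\begin{cases}
\displaystyle\int T_V(\nu,\Delta)\,\varphi(\Delta)\,d\Delta, & 0<\nu<\nu_0,\\[2ex]
\displaystyle\int \overline{T'_{V'}(-\nu,-\Delta)}\,\varphi(\Delta)\,d\Delta, & -\nu_0<\nu<0 .
\end{cases}
\end{equation}
\end{theorem}
\begin{proof}
By a partition of unity we may assume that $J$ is a small interval. For each of the four particles fix a real transverse cutoff $\chi$ which equals $1$ near the corresponding Breit momenta. For $\bar c$ these momenta are $-k'_\perp$.

\emph{Step 1: Crossing up to an exponentially small error.} For $b$ and $d$ take the narrow packets $\xi_n,\eta_n$ at $q^-=1/2$ whose dependence on $q=q^-$ is
\[
A(q)\,\big(4q(1-q)\big)^{n/2},\qquad A(q)=q^{-8}(1-q)^{-1/2}\ \text{ near } q=1/2 .
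\]
Let $R\in\mR_{\bar c}(n/2,0)$ and $L\in\mL_a(-n/2,0)$ be the fields $G$ and $G'$ of Proposition \ref{prop:finite}. They commute exactly. Inserting that proposition into \eqref{eq:algebraic} gives
\begin{equation}\label{eq:approx}
\langle\eta_n\tout\tilde\psi_n^+,\,V\,\psi_n^-\tin\xi_n\rangle
-\overline{\langle\xi_n\tout\psi_n^+,\,V'\,\tilde\psi_n^-\tin\eta_n\rangle}=O(e^{-\gamma n}).
\end{equation}
The estimate is uniform under independent translations of $R,L,\xi_n,\eta_n$ along the edge. Integrating over these translations, we may insert any test function $\Phi(k_\perp,q_\perp,k'_\perp,q'_\perp)$ into both terms, at the cost of a factor $\|\check\Phi\|_1$. In the second term $-k_\perp$ and $-k'_\perp$ are the momenta of the anti-particles.

\emph{Step 2: Restriction to Breit configurations.} Choose $\Phi=4\Delta^2\varphi(\Delta)\delta_\epsilon(\alpha)\delta_\epsilon(\beta)$, multiplied by a fixed cutoff which equals $1$ where transverse momentum is conserved. Then $\|\check\Phi\|_1\le C\epsilon^{-C}$. The products of wave functions in \eqref{eq:approx} have norms $\|\cdot\|_{N+1}\le Cn^C$. By \eqref{eq:restrict}, the two terms restricted to Breit configurations therefore differ by at most
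\[
C\epsilon^{-C}e^{-\gamma n}+C\epsilon n^C .
\]
With $\epsilon=e^{-\gamma'n}$ and $\gamma'$ small this is exponentially small, at a rate independent of $\varphi$.

\emph{Step 3: Integration over $q$.} Apart from the cutoffs $A$ and $\vartheta$, the inner integral in \eqref{eq:restrict} for the first term is $\varphi(\Delta)$ times Euler's integral
\begin{equation}\label{eq:beta}
4^n\nu^{16}\int_0^1\frac{q^{n-1}(1-q)^{n-1}}{(1+i\nu q)^{2n}}\,dq=4^n\,\mathrm B(n,n)\,\frac{\nu^{16}}{(1+i\nu)^{n}} .
\end{equation}
For the second term one finds the same with $\nu$ replaced by $-\nu'$. Fix an even cutoff $\zeta(\nu)$ with small support which equals $1$ near $0$. Wherever one of the three cutoffs is effective, either $q$ stays away from $1/2$ or $\nu q$ stays away from $0$. There the integrand and its derivatives are exponentially small. By \eqref{eq:order} we may thus replace the inner integral by $\zeta\varphi$ times \eqref{eq:beta}. Note that $4^n\mathrm B(n,n)\ge n^{-1/2}$.

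Define $S_\varphi(\nu)$ by the right side of \eqref{eq:crossing} with $S,S'$ in place of $T,T'$. By \eqref{eq:order}, $D=\nu^{15}\zeta S_\varphi$ defines a compactly supported distribution on all of $\mathbb R$. The minus sign in \eqref{eq:approx} is the sign of $\nu^{15}$ on the negative axis. Hence we have shown that
\begin{equation}\label{eq:moments}
D\big((1+i\nu)^{-n}\big)=O(e^{-\gamma n}).
\end{equation}

\emph{Step 4: Analytic continuation.} Consider the Cauchy transform
\[
\mathcal C(z)=\frac1{2\pi i}\,D\Big(\frac1{\nu-z}\Big),\qquad\operatorname{Im}z\ne0,
\]
so that $D=\mathcal C(\cdot+i0)-\mathcal C(\cdot-i0)$. Up to constant factors of fixed modulus, the numbers \eqref{eq:moments} are the Taylor coefficients of $\mathcal C$ at $z=i$. So $\mathcal C$ continues from the upper half-plane to a function $\mathcal C_+$ on the disc $|z-i|<e^\gamma$, which contains a neighborhood of $0$. Near $0$ the distribution $D$ is therefore the boundary value from below of $\mathcal C_+-\mathcal C$. This function is bounded by a power of $1/|\operatorname{Im}z|$.

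Dividing by $\nu^{15}$ continues $S_\varphi$. By \eqref{eq:S} the function
\[
T_\varphi=-i\big(\nu^{-1}S_{\mu_1^2\varphi}-\nu S_{\mu_2^2\varphi}\big)
\]
has the boundary values \eqref{eq:crossing} on both half-lines.
\end{proof}

The complex conjugate in \eqref{eq:crossing} expresses, as usual, that the continuation arrives below the cut in $\mathsf u$. The other pairs of channels are obtained by relabelling the particles.

\subsection{Fusion Channels}
The physical amplitudes refer to normalized states of definite total charge. Let $x$ be irreducible and let $v:x\to a\otimes b$ and $w:x\to d\otimes c$ be isometries. By (S2) the vector $v^*(\psi\tin\eta)$ has squared norm $|x|/(|a||b|)$ for normalized $\psi,\eta$. The amplitude between normalized states is therefore
\[
\tau^x_{wv}=\frac{\sqrt{|a||b||c||d|}}{|x|}\;T_{wv^*}.
\]
Define $\tau'^{\,y}_{w'v'}$ likewise, with orthonormal bases of isometries $v':y\to\bar a\otimes d$ and $w':y\to b\otimes\bar c$. The morphisms $w'v'^*$ are orthogonal, with squared trace norm $|y|$. Expanding $V'$ in them, Proposition \ref{prop:crossing} says that the analytic continuation is
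\begin{equation}\label{eq:channels}
\tau^x_{wv}\ \longrightarrow\ \sum_{y,v',w'}\frac{\Tr\big((wv^*)^\times\,w'v'^*\big)}{|x|}\;\overline{\tau'^{\,y}_{w'v'}} .
\end{equation}
The numerator is the value of a tetrahedral graph of charge lines, that is, a quantum $6j$-symbol.

As an example take $c=a$ and $b=d=\bar a$. In the singlet channel $wv^*=r_ar_{\bar a}^*/|a|$, whose rotation is $1_{\bar a\otimes\bar a}/|a|$. Choosing $w'=v'$ we get
\[
\tau^{1}\ \longrightarrow\ \sum_{y\subset\bar a\otimes\bar a}\frac{|y|}{|a|}\;\overline{\tau'^{\,y}},
\]
where $y$ is counted with multiplicity.

Now suppose that $a$ has the fusion rules and dimensions of the fundamental charge of $SU(N)_k$. Write $[l]=\sin\frac{\pi l}{N+k}\big/\sin\frac{\pi}{N+k}$. Then $|a|=[N]$, the symmetric and antisymmetric channels have dimensions $[N][N\pm1]/[2]$, and the adjoint has dimension $[N+1][N-1]$. The rotated adjoint morphism is orthogonal to the identity and has known norm. This determines it up to a phase, which we absorb in $w$. Thus \eqref{eq:channels} becomes
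\begin{equation}\label{eq:SUN}
\tau^{1}\longrightarrow\frac{[N+1]\,\overline{\tau'^{\,\mathrm s}}+[N-1]\,\overline{\tau'^{\,\mathrm a}}}{[2]},\qquad
\tau^{\mathrm{Adj}}\longrightarrow\frac{\overline{\tau'^{\,\mathrm s}}-\overline{\tau'^{\,\mathrm a}}}{[2]} .
\end{equation}
These are the coefficients conjectured in \cite[Eq.~(1.10)]{Mehta}. For large $N$ at fixed $\lambda=N/(N+k)$ one has $[N]/N\to\sin(\pi\lambda)/\pi\lambda$, which is the factor found in \cite{Jain}.

\section{Annihilation of Anyon Pairs}
Crossing relates the annihilation $a+\bar a\to b+\bar b$ to the \emph{backward} scattering of $a$ and $b$, whereas the statistics is visible in the forward direction. In this section we connect the two regions.

\subsection{Unique Continuation}
For a given process let $\mK$ be the manifold of conserved momenta $(k,q,k',q')$ with distinct incoming and distinct outgoing velocities. Let $\mathcal Z\subset\mK$ be the union of the supports of the amplitudes for all $V$. By (S3) this closed set does not depend on the cones used and is Lorentz invariant. The non-collinear configurations form two connected open sets $\mK_\pm$, distinguished by the sign of $\det(k,q,k')$.

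\begin{lemma}\label{lem:unique}
Each of the sets $\mK_\pm$ is either contained in $\mathcal Z$ or disjoint from it.
\end{lemma}
\begin{proof}
We use two facts about the analytic wave front set \cite[Secs.~8.5, 9.6]{Hor}. If a real analytic function $f$ with $df\neq0$ attains its maximum over the support of a distribution at some point, then both $\pm df$ belong to the wave front set there. On the other hand, a covector $\xi_0$ at $p_0$ does not belong to it if the pairing with $\chi(p)e^{-n|p-p_1|^2-in\xi\cdot p}$ is $O(e^{-\gamma n})$, uniformly for $(p_1,\xi)$ near $(p_0,\xi_0)$. Here the cutoff $\chi$ equals $1$ near $p_0$.

Suppose the lemma is false. Touching $\mathcal Z$ from outside by a small ball, we find a point of $\mathcal Z\cap\mK_\pm$ and a function $f$ as above, with $df\ne0$ on $\mK$. Extend $f$ analytically to the product of the four mass shells. Then $\pm df$ lie in the wave front set of the kernel of some $\sigma_V$. Since $\mathcal Z$ is invariant, $df$ annihilates the Lorentz orbit of the point.

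We write $df$ as the differential of $k\cdot x_a+q\cdot x_b-k'\cdot x_c-q'\cdot x_d$. It then describes four straight trajectories through the points $x_i$, which we may choose in the plane $x^-=0$. The orbit condition says that their angular momentum tensor is conserved. So in the center of mass frame the incoming and outgoing pairs have the same center of energy, which we put at the origin, and the same orbital angular momentum $\mathsf J$. Let $t_{\rm in}$ and $t_{\rm out}$ be their times of closest approach. If $\mathsf J=0$ and $t_{\rm in}=t_{\rm out}$, all trajectories meet in one point and $df$ vanishes on $\mK$, which is excluded. Replacing $df$ by $-df$ if necessary, we may assume $t_{\rm out}\le t_{\rm in}$.

Name the outgoing particles so that the angle from the direction of $a$ to that of $c$ lies in $(0,\pi)$ if $\mathsf J\ge0$, and in $(-\pi,0)$ if $\mathsf J<0$. By Lorentz invariance of $\mathcal Z$ we may take the bisector of these directions as the $x^1$-axis. Projected onto this axis, $a$ and $c$ move to the right. Particle $a$ is left of $b$ up to a time $t_1$, and $c$ is right of $d$ after a time $t_2$. If $\mathsf J\neq0$, our choice of names gives $t_1>t_{\rm in}$ and $t_2<t_{\rm out}$. If $\mathsf J=0$ these are equalities and $t_{\rm out}<t_{\rm in}$. In both cases $t_2<t_1$. At a time $t_0$ slightly before $t_1$ the positions therefore satisfy
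\[
x_a^1<0<x_b^1<x_c^1,\qquad x_d^1<0 .
\]

Now take Gaussian packets $\psi,\xi,\psi',\eta$ for $a,b,c,d$, translated by $nx_i$. The Gaussians in the transverse momenta are convex combinations of translations along the edge. By Lemma \ref{lem:narrow} create $\psi$ and $\xi$ at time $nt_0$ by left fields $L$ and $L_1$, and create $\psi'$ by a right field $R$. Then $R$ commutes with $L$ and $L_1$. Proposition \ref{prop:finite}\,ii) and Lemma \ref{lem:algebraic} give
\[
\sigma_V=\langle R\eta,VL\xi\rangle+O(e^{-\gamma n})=\langle L^\dagger\eta,V^\times R^\dagger\xi\rangle+O(e^{-\gamma n}).
\]
But $R^\dagger\Omega$ is exponentially small. By \eqref{eq:exchange}, applied to $R^\dagger$ and $L_1$, so is $R^\dagger\xi$. Since $\|L^\dagger\|$ is polynomially bounded, $\sigma_V=O(e^{-\gamma n})$. The inequalities between the positions are strict, so this estimate is locally uniform in the centers and translations of the packets. It holds for every $V$, which contradicts the statement about the wave front set.
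\end{proof}

\subsection{Large Impact Parameters}
Let $k_0$ be faster than $q_0$, both with zero transverse momentum. Let $\psi\in E\mH_a$ and $\eta\in E\mH_b$ be unit vectors supported close to them, and denote by $\psi_y$ the translate of $\psi$ by $y$ along the edge. The next lemma is the Aharonov-Bohm effect; its topological input is the same as in \cite{BM}.

\begin{lemma}\label{lem:AB}
There are unitaries $\varepsilon_\pm\in\Hom(a\otimes b,b\otimes a)$ such that
\[
\lim_{y\to\pm\infty}\langle\eta\tout\psi_y,\,V\,\psi_y\tin\eta\rangle=\frac{\Tr(V\varepsilon_\pm^*)}{|a||b|}.
\]
They coincide only if the monodromy $\varepsilon_{b,a}\varepsilon_{a,b}$ is trivial.
\end{lemma}
\begin{proof}
Let $\Psi^{\rm in/out}(\phi)$ be the scattering states of $\psi_y$ and $\eta$ built from narrow cones at the accumulated angles $\phi$ for $a$ and $\phi-\pi$ for $b$. By (S3),
\[
\Psi^{\rm in}(\pi/2)=\Psi^{\rm in}(\pi)=\Psi^{\rm in}(3\pi/2),\qquad
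\Psi^{\rm out}(\pi/2)=\Psi^{\rm out}(0),\qquad\Psi^{\rm out}(3\pi/2)=\Psi^{\rm out}(2\pi).
\]
The states $\Psi^{\rm out}(0)$ and $\Psi^{\rm out}(2\pi)$ differ by the monodromy. Up to fixed unitary morphisms, $\Psi^{\rm in}(\pi)$ and $\Psi^{\rm out}(0)$ are $\psi_y\tin\eta$ and $\eta\tout\psi_y$.

For $\phi=\pi/2$ and large positive $y$, the two cones moving with the particles are spacelike separated at \emph{all} times $t$, by a distance at least $\gamma(|t|+y)$. The time derivative of the Haag-Ruelle approximation is then $O((|t|+y)^{-N})$. Integrating over $t$ shows that $\Psi^{\rm in}(\pi/2)-\Psi^{\rm out}(\pi/2)\to0$ as $y\to\infty$. This holds first for vectors created by fields in the cones, and then for all by density and (S2). The same argument applies to $\phi=3\pi/2$ and $y\to-\infty$. The claim now follows from (S2).
\end{proof}

Combining these lemmas with crossing we arrive at our second result.

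\begin{theorem}\label{prop:annihilation}
Let $a$ and $b$ be particles with $\varepsilon_{b,a}\varepsilon_{a,b}\ne1$. Then for each of the processes
\[
a+b\to a+b,\qquad a+\bar a\to b+\bar b
\]
there is no non-empty open subset of $\mK$ on which all amplitudes vanish.
\end{theorem}
\begin{proof}
Suppose first that the elastic amplitudes vanish on an open set. By Lemma \ref{lem:unique} they vanish on $\mK_+$ or on $\mK_-$. Near the forward configuration $(k_0,q_0,k_0,q_0)$ the transfer $k-k'$ is orthogonal to $k+k'$ and $q+q'$, so it is almost parallel to the edge. Thus the sign of $\det(k,q,k')$ is determined by that of $k_\perp-k'_\perp$. It follows that the bounded function
\[
y\mapsto\langle\eta\tout\psi_y,\,V\,\psi_y\tin\eta\rangle
\]
has compact spectrum in a closed half-line starting at $0$. It therefore extends to a bounded holomorphic function on a half-plane, continuous up to the boundary. By Lindel\"of's theorem its limits at $\pm\infty$ agree. As $V$ is arbitrary, Lemma \ref{lem:AB} gives $\varepsilon_+=\varepsilon_-$, a contradiction.

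Suppose next that the annihilation amplitudes vanish on an open set. By Lemma \ref{lem:unique} they vanish on all Breit configurations with one sign of $\Delta$. Apply Proposition \ref{prop:crossing} with $c=b$ and $d=a$, so that the crossed process is $\bar a+a\to\bar b+b$. For an interval $J$ of the appropriate sign, $T_\varphi$ has zero boundary values for $\nu<0$. Hence it vanishes identically. Then all amplitudes for $a+b\to b+a$ vanish for $0<\nu<\nu_0$ and $\Delta$ in the interior of $J$. By Lorentz invariance the elastic amplitudes vanish on an open set, which we have just excluded.
\end{proof}

If $b$ is neither $a$ nor $\bar a$, the second process is inelastic. For example, in a relativistic theory with the charges of the toric code, two electric particles must be able to turn into two magnetic ones. The first statement extends \cite[Thm.~2]{BM} from the channels $a\otimes\bar a$ and, in the Abelian case, $a\otimes a$ to any two particles with non-trivial monodromy.

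\section{Conclusion and Open Questions}
For massive particles localized in spacelike cones, under the assumptions of Section \ref{sec:setting}, we have established the following properties.
\begin{enumerate}[i)]
\item The two-particle amplitudes are \emph{analytic at high energy} and satisfy \emph{crossing symmetry}, for arbitrary masses, spins and braid statistics.
\item In normalized fusion channels the crossing matrix is \eqref{eq:channels}. It contains the statistical dimensions and gives the modified rule \eqref{eq:SUN}.
\item Non-trivial mutual statistics implies elastic scattering and \emph{pair annihilation} in every open set of allowed momenta.
\end{enumerate}
Thus the crossing relation, which is imposed on the deformation functions of wedge-local models, has a counterpart in every cone-local theory. The species-preserving S-matrices of such models, on the other hand, cannot describe cone-localized particles of different species with mutual braiding.

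Several questions remain open. We have not determined $\nu_0$, and we have not shown joint analyticity in $\mathsf s$ and $\mathsf t$. The conjecture of \cite{Mehta} is formulated for a globally analytic amplitude, so in this respect we prove only its high energy part. It would also be interesting to know whether a single species of Anyons must have particle production. Finally, the construction of a cone-local model is still missing, and \eqref{eq:channels} and Proposition \ref{prop:annihilation} are conditions which any candidate for its S-matrix has to meet.

\begin{thebibliography}{99}
\bibitem{BBS} H.-J. Borchers, D. Buchholz, B. Schroer, \emph{Polarization-free generators and the S-matrix}, Commun. Math. Phys. 219 (2001) 125.
\bibitem{BE} J. Bros, H. Epstein, \emph{Charged physical states and analyticity of scattering amplitudes in the Buchholz-Fredenhagen framework}, XIth International Congress of Mathematical Physics, Paris 1994.
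\bibitem{BEG} J. Bros, H. Epstein, V. Glaser, \emph{A proof of the crossing property for two-particle amplitudes in general quantum field theory}, Commun. Math. Phys. 1 (1965) 240.
\bibitem{BI} J. Bros, D. Iagolnitzer, \emph{Causality and local analyticity: mathematical study}, Ann. Inst. H. Poincar\'e A 18 (1973) 147.
\bibitem{BM} J. Bros, J. Mund, \emph{Braid group statistics implies scattering in three-dimensional local quantum physics}, arXiv:1112.5785.
\bibitem{BF} D. Buchholz, K. Fredenhagen, \emph{Locality and the structure of particle states}, Commun. Math. Phys. 84 (1982) 1.
\bibitem{CCK} C. Copetti, L. C\'ordova, S. Komatsu, \emph{Non-invertible symmetries, anomalies and scattering amplitudes}, arXiv:2403.04835.
\bibitem{FGR} K. Fredenhagen, M. Gaberdiel, S. R\"uger, \emph{Scattering states of plektons (particles with braid group statistics) in 2+1 dimensional quantum field theory}, Commun. Math. Phys. 175 (1996) 319.
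\bibitem{FRS} K. Fredenhagen, K.-H. Rehren, B. Schroer, \emph{Superselection sectors with braid group statistics and exchange algebras II}, Rev. Math. Phys., Special Issue (1992) 113.
\bibitem{Gui} B. Gui, \emph{Categorical extensions of conformal nets}, Commun. Math. Phys. 383 (2021) 763.
\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer 1990.
\bibitem{Jain} S. Jain, M. Mandlik, S. Minwalla, T. Takimi, S. Wadia, S. Yokoyama, \emph{Unitarity, crossing symmetry and duality of the S-matrix in large $N$ Chern-Simons theories with fundamental matter}, arXiv:1404.6373.
\bibitem{Lechner03} G. Lechner, \emph{Polarization-free quantum fields and interaction}, Lett. Math. Phys. 64 (2003) 137.
\bibitem{Lechner12} G. Lechner, \emph{Deformations of quantum field theories and integrable models}, Commun. Math. Phys. 312 (2012) 265.
\bibitem{Mehta} U. Mehta, S. Minwalla, C. Patel, S. Prakash, K. Sharma, \emph{Crossing symmetry in matter Chern-Simons theories at finite $N$ and $k$}, arXiv:2210.07272.
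\bibitem{Mund98} J. Mund, \emph{No-go theorem for ``free'' relativistic anyons in $d=2+1$}, arXiv:hep-th/9712119.
\bibitem{Mund10} J. Mund, \emph{The CPT and Bisognano-Wichmann theorems for anyons and plektons in $d=2+1$}, arXiv:0902.4434.
\bibitem{Plaschke} M. Plaschke, \emph{Wedge local deformations of charged fields leading to anyonic commutation relations}, arXiv:1208.6141.
\bibitem{Schroer} B. Schroer, \emph{Placing hidden properties of quantum field theory into the forefront: wedge localization and a new constructive on-shell setting}, arXiv:1201.6328.
\end{thebibliography}

\end{document}
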